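\documentclass[aps,prc,letterpaper,11pt,tightenlines,nofootinbib,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}

\begin{document}

\newcommand{\mev}{\textrm{ MeV}}
\newcommand{\gev}{\textrm{ GeV}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{Exact mass bounds for the $NDK$, $\bar K DN$ and $ND\bar D$ systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the systems formed by a nucleon, a $D$ meson and a meson $X=\bar K$, $K$ or $\bar D$, for which the Fixed Center Approximation predicts molecules at 3150, 3050 and $4400\mev$. We remove this approximation by means of an inequality for the full three-body Hamiltonian, with relativistic kinematics, recoil, isospin exchange and cluster breakup. The $DN$ potential is arbitrary, provided that its lowest $I=0$ state is the $\Lambda_c(2595)$ and that it has no $I=1$ state below $2770\mev$. With the other two pairs described by single-channel potentials of the chiral unitary type, we prove that none of the three systems has a bound state, for any spin, parity or isospin. The spectra begin exactly at the $X\Lambda_c(2595)$ thresholds, 3091, 3091 and $4462\mev$. We also exclude closed-channel (Feshbach) states up to about $100\mev$ above these thresholds. Each of the three fixed center peaks lies within $20\mev$ of the kinematical image of a two-body pole.
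\end{abstract}

\maketitle

\section{Introduction}
\label{Intro}

Molecules made of three hadrons are now studied in many sectors with charm. This line of work was opened by Xiao, Bayar and Oset \cite{xbo}, who used the Fixed Center Approximation (FCA) to the Faddeev equations. They predicted three states with $I=1/2$ and $J^P=1/2^+$: $\bar KDN$ at $3150\mev$, $NDK$ at $3050\mev$ and $ND\bar D$ at $4400\mev$. The same method later gave $ND\bar D^*$--$N\bar DD^*$ states, the lightest at 4404--$4410\mev$ \cite{malabarba}, and $DND^*$ states \cite{montesinos}. Its most developed version satisfies elastic unitarity \cite{ikeno,jia}. The three-body Schr\"odinger equation has been solved for the related $DNN$ \cite{dnn,chen} and $\bar K\bar DN$ \cite{sekihara} systems, and the FCA has been compared with Faddeev calculations for the $\phi(2170)$ \cite{limits} and for $K^-d$ scattering \cite{cheng}. For the three systems of Ref.~\cite{xbo} we know of no treatment beyond the FCA.

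These systems are of the form $NDX$, and their most strongly bound pair is $DN$ in $I=0$, which forms the $\Lambda_c(2595)$ \cite{mizutani,tolos}. Their lowest threshold is therefore $X\Lambda_c(2595)$. The $NDK$ and $ND\bar D$ states of Ref.~\cite{xbo} lie about 40 and $60\mev$ below it. This extra binding would have to come from the isoscalar $DX$ attraction, which generates the $D_{s0}^*(2317)$ and the $X(3700)$ \cite{gamermann}. However, the $D$ cannot be in an isospin singlet with both of its partners. When $DN$ has $I=0$, the $DX$ pair has $I=0$ with probability $1/4$, and raising this probability requires exciting the $DN$ pair by at least $175\mev$. We show that this cost always exceeds the gain, so that neither system is bound. We reach the same conclusion for $\bar KDN$, where the weakness of the chiral interaction far below threshold also plays a role.

Our method is to bound the three-body Hamiltonian from below, and its ingredients are classical. Lower bounds in terms of subsystem energies go back to Hall and Post (see Ref.~\cite{hallpost}). Replacing the internal Hamiltonian of a target by its lowest levels is familiar in atomic physics \cite{bazley}, where lower bounds have also been used to exclude binding \cite{spruch}. The final step is an estimate of the Birman--Schwinger type \cite{schwinger}. What we add is a bound that retains the isospin gap of the cluster, holds with relativistic recoil, and is strong enough to reach the threshold in all three systems. All the numbers below follow from closed formulas.

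\section{Three-body formalism}
\label{formalism}

We work in the three-body rest frame with the Hamiltonian
\be
H=\omega_N+\omega_D+\omega_X+V_{DN}+V_{DX}+V_{NX},\qquad \omega_i(p)=\sqrt{m_i^2+p^2},
\label{H}
\ee
and take $m_N=939\mev$, $m_D=1867\mev$ and $m_K=496\mev$. As in the potential calculation of Ref.~\cite{dnn}, other channels enter only through the effective pair potentials. These are Hermitian and conserve isospin. They may depend on the total energy $E$, and a bound state is a normalizable solution of $H(E)\psi=E\psi$.

Let $\vec q$ be the momentum of $X$, so that the $DN$ pair carries $-\vec q$, and let $\Pi^I$ project on $DN$ isospin $I$. About $V_{DN}$ we assume only that the pair has no state of isospin $I$ lighter than $M_I$,
\be
\omega_N+\omega_D+V_{DN}\ \ge\ \sum_{I=0,1}\sqrt{M_I^2+q^2}\ \Pi^I .
\label{DN}
\ee
We take $M_0=2595\mev$ and $M_1=2770\mev$, so the gap is $\Delta=M_1-M_0=175\mev$. In the $DN$ model on which Ref.~\cite{xbo} is based, the $I=1$ state is at 2770 or $2795\mev$, depending on the version \cite{mizutani,tolos}. The range and shape of $V_{DN}$ are free. For $E\le M_0+m_X$ the mass available to the pair is at most $M_0$, so Eq.~\eqref{DN} also holds for an energy dependent attraction that weakens below the poles.

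For the pairs $jX$, with $j=N,D$, we use the separable potentials that underlie the chiral unitary amplitudes with a cut off \cite{wavefunctions}. If $\vec P$ is the momentum of the pair,
\be
\langle V_{jX}\rangle=-\int\!\frac{d^3P}{(2\pi)^3}\,u^\dagger\lambda_j\, u,\qquad
u(\vec P)=\int\!\frac{d^3q}{(2\pi)^3}\frac{g_j(k)}{\sqrt{2\omega_X(q)}}\,\psi(\vec P,\vec q\,),
\label{V}
\ee
\be
g_j^2(k)=\frac{m_j}{\omega_j(k)}\,\theta(\Lambda-k),\qquad
\lambda_j=\lambda_j^0\,\Pi_j+\lambda_j^1\,(1-\Pi_j).
\ee
Here $\vec k$ is the momentum of $X$ in a Lorentz frame that moves with the pair, with a velocity independent of $\vec q$, and $\Pi_j$ projects on $jX$ isospin zero. Positive couplings are attractive. They may depend on $P$ and $E$, and we denote by $\bar\lambda_j^0\ge\bar\lambda_j^1\ge0$ upper bounds valid for all $P$. For total isospin $1/2$, in the basis of $DN$ isospin 0 and 1,
\be
\Pi_{N,D}=\frac14\begin{pmatrix}1&\pm\sqrt3\\ \pm\sqrt3&3\end{pmatrix},
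\label{proj}
\ee
while $\Pi_j=\Pi^0=0$ for total isospin $3/2$.

We now state the basic inequality. For $E\le M_0+m_X$ define
\be
\epsilon_I(q)=\sqrt{M_I^2+q^2}+\omega_X(q)-E,\qquad A=\epsilon_0\Pi^0+\epsilon_1\Pi^1,
\ee
\be
J_j^I=\int\!\frac{d^3k}{(2\pi)^3}\frac{g_j^2(k)}{2\omega_X(k)}\,\frac1{\epsilon_I(k)},
\label{J}
\ee
and let $\kappa_j$ be the larger root of
\be
\kappa^2-\frac{\kappa}{4}\left[(\bar\lambda_j^0+3\bar\lambda_j^1)J_j^0+(3\bar\lambda_j^0+\bar\lambda_j^1)J_j^1\right]
+\bar\lambda_j^0\bar\lambda_j^1J_j^0J_j^1=0 .
\label{kappa}
\ee
For a nonnegative potential $V_{jX}$, separable or not, set $\kappa_j=0$. Then
\be
H-E\ \ge\ (1-\kappa_N-\kappa_D)\,A .
\label{main}
\ee
Since $\langle A\rangle>0$ for every normalizable state, \emph{there is no bound state of energy $E$ if $\kappa_N+\kappa_D<1$.} No partial wave projection is made, so this applies to all $J^P$.

To prove Eq.~\eqref{main} we first show that the motion of the pair can only reduce the loop,
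\be
\int\!\frac{d^3q}{(2\pi)^3}\frac{g_j^2(k)}{2\omega_X(q)}\,\frac1{\epsilon_I(q)}\ \le\ J_j^I .
\label{rearr}
\ee
Both $g_j^2$ and $1/\epsilon_I$ are nonnegative and nonincreasing. They are therefore superpositions, with positive weights, of steps $\theta(a-k)$ and $\theta(b-q)$. For two such steps the left side is the volume, in the invariant measure $d^3q/\omega_X(q)=d^3k/\omega_X(k)$, of the intersection of the regions $k<a$ and $q<b$. This is at most the smaller of their two volumes, which is the value obtained for $\vec k=\vec q$. Hence Eq.~\eqref{rearr} holds.

The Cauchy--Schwarz inequality now gives, at each $\vec P$,
\be
|\Pi^Iu|^2\le J_j^I\int\!\frac{d^3q}{(2\pi)^3}\,\epsilon_I(q)\,|\Pi^I\psi|^2 .
\label{CS}
\ee
Let $J_j=J_j^0\Pi^0+J_j^1\Pi^1$. By Eq.~\eqref{proj}, Eq.~\eqref{kappa} is the characteristic equation of the matrix $J_j^{1/2}\bar\lambda_jJ_j^{1/2}$ for total isospin $1/2$. For isospin $3/2$ the eigenvalue is $\bar\lambda_j^1J_j^1$, which does not exceed $\kappa_j$ because $\bar\lambda_j\ge\bar\lambda_j^1$. Thus $u^\dagger\lambda_ju\le\kappa_j\,u^\dagger J_j^{-1}u$. Using Eq.~\eqref{CS} and integrating over $\vec P$ we get $V_{jX}\ge-\kappa_jA$. Finally, Eq.~\eqref{DN} says that $H-E\ge A+V_{DX}+V_{NX}$, and Eq.~\eqref{main} follows.

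The argument also gives information above threshold. Suppose that $V_{DN}$ is energy independent and that the $\Lambda_c(2595)$ is its only state below $M_1$. Let $Q$ project on the closed channels, those in which the $DN$ pair is not in this state. A molecule embedded in the $X\Lambda_c(2595)$ continuum is, in the sense of Feshbach \cite{feshbach}, a bound state of $QHQ$. On the range of $Q$, Eq.~\eqref{DN} holds with $M_0$ replaced by $M_1$, so $A$ becomes $\epsilon_1$, which commutes with all isospin matrices. Applying the Cauchy--Schwarz inequality to $\bar\lambda_j^{1/2}\psi$ gives $V_{jX}\ge-J_j^1\bar\lambda_j\epsilon_1$. For $E<M_1+m_X$ we therefore have
\be
Q(H-E)Q\ \ge\ (1-\kappa_Q)\,Q\epsilon_1Q,\qquad
\kappa_Q=\left\|J_N^1\bar\lambda_N+J_D^1\bar\lambda_D\right\| ,
\label{closed}
\ee
and there is no closed-channel state of energy $E$ if $\kappa_Q<1$.

For $DK$ and $D\bar D$ the coupling is limited by the mass $M_2<m_D+m_X$ of the two-body bound state. We choose the frame of $\vec k$ to have velocity $\vec v=\vec P/E_P$, with $E_P=\sqrt{M_2^2+P^2}$. If the pair has no energy below $E_P$, and $\omega_X(\Lambda)<M_2$, then for all $P$
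\be
\lambda_D^0\le\frac1G,\qquad
G=\int\!\frac{d^3k}{(2\pi)^3}\frac{g_D^2(k)}{2\omega_X(k)}\,\frac{1}{\omega_D(k)+\omega_X(k)-M_2}.
\label{G}
\ee
To see this, put $e=E_P-\omega_X(q)$ and $d=\omega_D(|\vec P-\vec q\,|)-e$. The trial function $g_D/(\sqrt{2\omega_X}\,d)$ gives $\lambda_D^0G_P\le1$, where $G_P$ is the integral in Eq.~\eqref{G} with the denominator $d$. The quantity
\be
U=\omega_D^2(|\vec P-\vec q\,|)-e^2=\omega_D^2(k)-\left[M_2-\omega_X(k)\right]^2>0
\ee
is Lorentz invariant, and
\be
\frac1d=\frac{e+\sqrt{e^2+U}}{U},\qquad e=\frac{M_2-\omega_X(k)-\vec v\cdot\vec k}{\sqrt{1-v^2}} .
\ee
At fixed $k$, $1/d$ is a convex increasing function of $e$, and the angular average of $e$ is at least $M_2-\omega_X(k)$. Jensen's inequality gives $G_P\ge G$, which proves Eq.~\eqref{G}. In our applications the energy available to the pair is at most $E-m_N<M_2$, so the bound also covers couplings that grow with energy.

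Next we reduce the loops to elementary functions. Let $T_m=\sqrt{m^2+k^2}-m$, $y^2=T_{m_j}+T_{m_X}$, $W_0=m_j+m_X$ and $W=W_0+y^2$. Denoting by $Y$ the value of $y$ at $k=\Lambda$, we have for any function $f(k)$
\be
\int\!\frac{d^3k}{(2\pi)^3}\frac{g_j^2}{2\omega_X}\,f=\frac{m_j}{2\pi^2}\int_0^Y\!dy\,h(y)\,y^2f,
\label{measure}
\ee
\be
h(y)=\frac{k}{Wy}=\frac{\sqrt{(W+W_0)\,[W^2-(m_j-m_X)^2]}}{2W^2}.
\ee
For $W\le2W_0$, which covers all our cases,
\be
\frac{d\ln h}{d\ln W}\le\frac13+\frac{W_0^2}{4m_jm_X}-2<0,
\ee
since the middle term is at most 1.51. Hence $h$ decreases from $h(0)=\sqrt{2\mu}/W_0$, where $\mu$ is the reduced mass of the pair. From $T_m=k^2/(m+\sqrt{m^2+k^2})$ one sees that $T_{M_I}\ge(m_j/M_1)T_{m_j}$, and that $T_{m_j}/y^2$ does not decrease with $k$ when $m_j\ge m_X$. For $k\le\Lambda$ it follows that
\be
\epsilon_I\ge\delta_I+\sigma y^2\quad\textrm{whenever}\quad
\sigma\le1-\left(1-\frac{m_j}{M_1}\right)\frac{T_{m_j}(\Lambda)}{Y^2},
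\label{sigma}
\ee
where $\delta_I=M_I+m_X-E$. We can take $\sigma=0.9$ for $DK$ and $D\bar K$ and $\sigma=0.837$ for $D\bar D$, for all $\Lambda\le1200\mev$, and $\sigma=0.745$ for $\bar KN$ with $\Lambda=630\mev$. In particular,
\be
J_j^I\le\frac{m_jh(0)}{2\pi^2\sigma}\,S(\delta_I/\sigma),\qquad
S(z)=\int_0^Y\!\frac{y^2dy}{y^2+z}=Y-\sqrt z\,\arctan\frac{Y}{\sqrt z}.
\label{S}
\ee
Below, $y$, $Y$ and $S$ are given in units of MeV$^{1/2}$.

Before applying these results, let us see why the FCA can give a peak where $H$ has no state. In Ref.~\cite{xbo}, particle 3 scatters on a cluster (12) of mass $M_R$, and the amplitude $t_1$ of the pair (31) is evaluated at
\be
s_1=m_3^2+m_1^2+\frac{(M_R^2+m_1^2-m_2^2)(E^2-m_3^2-M_R^2)}{2M_R^2}.
\ee
A pole of $t_1$ at the mass $M_*$ is thereby mapped to the energy $E_{\rm im}$ given by
\be
E_{\rm im}^2=m_3^2+M_R^2+\frac{2M_R^2\,(M_*^2-m_3^2-m_1^2)}{M_R^2+m_1^2-m_2^2}.
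\label{image}
\ee
If $t_2=0$, the FCA amplitude is proportional to $t_1$ and has a pole exactly at $E_{\rm im}$. In the three-body problem, on the other hand, the momentum of particle 2 is integrated over, and the same two-body pole produces a threshold at $M_*+m_2$. It has been noted before that the relation between $s_1$ and $E$ increases the binding in the FCA (see Ref.~\cite{ikeno}). Eq.~\eqref{main} allows us to decide whether that binding is real.

\section{The $\bar KDN$ system}
\label{kbdn}

Here both pairs have attractive channels. We use the Weinberg--Tomozawa couplings
\be
\lambda_j^I=C_j^I\,\frac{W_j-m_j}{2f_j^2},\qquad (C_N^0,C_N^1)=(3,1),\qquad (C_D^0,C_D^1)=(1,-1),
\label{WT}
\ee
where $W_j$ is the invariant mass available to the pair, and we set them to zero for $W_j<m_j$. For $\bar KN$ we take $f_N=107\mev$ and $\Lambda=630\mev$ \cite{osetramos}. For $\bar KD$ we take $f_D=93\mev$ and $\Lambda=900\mev$, the $DK$ cut off of Ref.~\cite{xbo}. The spectator carries at least its rest energy, so in both pairs $W_j-m_j\le w\equiv E-m_N-m_D$. With $\ell_j=w/(2f_j^2)$ we can then use
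\be
(\bar\lambda_N^0,\bar\lambda_N^1)=(3\ell_N,\ell_N),\qquad(\bar\lambda_D^0,\bar\lambda_D^1)=(\ell_D,0).
\ee
Any weaker attraction is covered as well. The loops are bounded in Table~\ref{tab1}. Both the couplings and the loops increase with $E$, so it suffices to check the highest energy of interest.

\begin{table}[ht]
\caption{Upper bounds on the loops of the $\bar KDN$ system from Eq.~\eqref{S}, in MeV.}
\label{tab1}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Pair & $Y$ & $m_jh(0)/(2\pi^2\sigma)$ & $J^0$ ($E=3091$) & $J^1$ ($E=3091$) & $J^1$ ($E=3200$)\\
\hline
$\bar KN$ & 22.307 & 1.1337 & 25.30 & 8.46 & 12.8\\
$\bar KD$ & 27.152 & 1.2451 & 33.81 & 14.78 & 20.4\\
\end{tabular}
\end{ruledtabular}
\end{table}

At the $\bar K\Lambda_c(2595)$ threshold, $E=3091\mev$, we have $w=285\mev$. Eq.~\eqref{kappa} gives
\be
\kappa_N\le(44.8\mev)\,\ell_N<0.558,\qquad \kappa_D\le(19.6\mev)\,\ell_D<0.323 .
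\ee
The sum is below 0.89, so \emph{the $\bar KDN$ system has no bound state}. This remains true if coupled channels enhance both $\bar KN$ couplings by up to $20\%$.

The peak of Ref.~\cite{xbo} lies above this threshold, so we turn to Eq.~\eqref{closed}. At $E=3200\mev$ we have $w=394\mev$, which gives $a=\ell_NJ_N^1<0.221$ and $b=\ell_DJ_D^1<0.465$. With Eq.~\eqref{proj},
\be
\kappa_Q=\|a(1+2\Pi_N)+b\,\Pi_D\|=2a+\frac b2+\sqrt{a^2-\frac{ab}2+\frac{b^2}4}<0.91 .
\ee
Hence \emph{there is no closed-channel state up to $3200\mev$}, and in particular none at $3150\mev$.

The origin of that peak can be read from Eq.~\eqref{image}. For the upper $\Lambda(1405)$ pole, $M_*\simeq1420\mev$ \cite{jido}, one gets $E_{\rm im}=3143\mev$, whereas the corresponding threshold is $M_*+m_D=3287\mev$. At $E=3150\mev$ the $\bar KN$ invariant mass cannot in fact exceed $1283\mev$. This is below the $\pi\Sigma$ threshold, so the $\pi\Sigma$ decay to which Ref.~\cite{xbo} attributes the width of $50\mev$ is kinematically closed.

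\section{Absence of binding in the $NDK$ system}
\label{ndk}

The $KN$ interaction of Ref.~\cite{xbo} is repulsive for $I=1$ and zero for $I=0$. We allow any $V_{NK}\ge0$. For $DK$ we take $\lambda_D^1\le0$ (it vanishes at leading order) and an $I=0$ state with $M_2\ge2317\mev$. Since $G$ increases with $M_2$, it is enough to consider the binding energy $B=m_D+m_K-M_2=46\mev$. We let the cut off take any value between 600 and $1200\mev$.

We have $\kappa_N=0$, and Eqs.~\eqref{kappa} and \eqref{G} give
\be
\kappa_D=\frac{J_D^0+3J_D^1}{4G}.
\label{kD}
\ee
We show that $\kappa_D<1$ at $E=M_0+m_K$, and hence at all lower energies. By Eqs.~\eqref{measure} and \eqref{sigma},
\be
\sigma G\,(\kappa_D-1)\le\frac{m_D}{2\pi^2}\int_0^Y\!dy\,h(y)F'(y),
\label{crit}
\ee
where
\be
F'(y)=\frac14+\frac34\,\frac{y^2}{y^2+\Delta/\sigma}-\frac{\sigma y^2}{y^2+B},\qquad
F(Y)=\frac Y4+\frac34\,S(\Delta/\sigma)-\sigma S(B).
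\label{F}
\ee

The sign of $F'$ is that of a quadratic polynomial in $y^2$ with leading coefficient $1-\sigma>0$. Moreover $F'(0)=1/4$ and $F'(6)<0$ (Table~\ref{tab2}). So $F$ rises from zero to a maximum at some $y<6$, then falls, and finally rises again. Because $\sigma\ge3/4$ and $B\le\Delta/\sigma$, we have $F'\le1/4$, and this maximum is below $3/2$. Beyond the maximum, $F$ is bounded on any interval by the larger of its two end values. For every cut off in our range, Table~\ref{tab2} then gives $F(Y)<-0.43$, and $F(y)<3/2$ for $y\le Y$.

\begin{table}[ht]
\caption{Quantities entering Eqs.~\eqref{F} and \eqref{parts}. $B$ and $\Lambda$ are in MeV, and $\eta$ is a lower bound on $h(Y)/h(0)$ for $\Lambda\le1200\mev$.}
\label{tab2}
\begin{ruledtabular}
\begin{tabular}{lccccccccc}
System & $B$ & $\sigma$ & $\eta$ & $F'(6)$ & $\Lambda$ & $Y$ & $S(B)$ & $S(\Delta/\sigma)$ & $F(Y)$\\
\hline
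$NDK$ & 46 & 0.900 & 0.84 & $-0.028$ & 600 & 19.404 & 11.031 & 6.189 & $-0.435$\\
 & & & & & 1200 & 33.983 & 24.666 & 17.509 & $-0.571$\\
$ND\bar D$ & 34 & 0.837 & 0.87 & $-0.070$ & 600 & 13.714 & 6.899 & 2.740 & $-0.291$\\
 & & & & & 1200 & 26.548 & 18.649 & 11.046 & $-0.688$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Integrating by parts and using $h'\le0$, we obtain
\be
\int_0^Y\!hF'dy=h(Y)F(Y)-\int_0^Y\!h'F\,dy\le h(0)\left[\eta F(Y)+\frac32(1-\eta)\right].
\label{parts}
\ee
The bracket is below $-0.12$, so $\kappa_D<1$. Therefore \emph{the $NDK$ system has no bound state}, and its spectrum begins at $3091\mev$. The condition $J_D^0+3J_D^1<4G$ is linear in $g_D^2$. The result thus extends to any smooth regulator that falls monotonically from 1 to 0 between 600 and $1200\mev$.

For the closed channels $\kappa_Q=J_D^1/G$, and Eq.~\eqref{crit} holds for $\kappa_Q$ with $F$ replaced by
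\be
F_Q(Y)=S(\delta_1/\sigma)-\sigma S(B).
\label{FQ}
\ee
The sign of $F_Q'$ is that of $(1-\sigma)y^2+B-\delta_1$. For $\delta_1>B$, $F_Q$ therefore falls from zero and then rises. If it is negative for $\Lambda=1200\mev$, it is negative for all smaller $y>0$, and integration by parts gives $\kappa_Q<1$. At $E=3190\mev$ we have $\delta_1=76\mev$ and $F_Q=21.975-22.199<0$. Hence \emph{there is no closed-channel state up to $3190\mev$}. This range includes the narrow peak at $3100\mev$ found in Ref.~\cite{xbo} for the $K(DN)$ configuration.

The state at $3050\mev$ is excluded with room to spare. At this energy $\delta_0=41\mev$ and $\delta_1=216\mev$, and Eq.~\eqref{sigma} gives directly $J_D^0/G\le46/41$. The ratio $(y^2+B)/(\sigma y^2+\delta_1)$ increases with $y$ while $h$ decreases, so Chebyshev's integral inequality gives
\be
\frac{J_D^1}{G}\le\frac{S(\delta_1/\sigma)}{\sigma S(B)} .
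\label{cheb}
\ee
For $\Lambda=900\mev$, the value of Ref.~\cite{xbo}, the right side is $0.664$ and $\kappa_D<0.78$. Even with no $KN$ repulsion, a state at $3050\mev$ would need a $DK$ coupling at least $28\%$ larger than the $D_{s0}^*(2317)$ allows.

This exclusion is not peculiar to separable potentials. Take nonrelativistic kinematics, where $\epsilon_I=\delta_I+\sigma q^2/2\mu$ with $\sigma=\mu/m_X+\mu/(m_N+m_D)$, and a local potential $V_{DX}=-v(r)\Pi_D$ with $v\ge0$. Eq.~\eqref{main} then holds with
\be
\kappa_D=\left\|\sqrt v\left(\frac1{4\epsilon_0}+\frac3{4\epsilon_1}\right)\sqrt v\right\|
\le\frac{\nu(\delta_0/\sigma)+3\nu(\delta_1/\sigma)}{4\sigma},
\label{local}
\ee
where $\nu(z)=\|\sqrt v\,(k^2/2\mu+z)^{-1}\sqrt v\|$. We have used that, at fixed $\vec P$, the shift from $\vec q$ to the relative momentum is a phase in coordinate space, which commutes with $v$. The Hulth\'en potential $v\propto1/(e^{\beta r}-1)$ has the ground state $e^{-\gamma r}(1-e^{-\beta r})/r$ at a strength proportional to $\beta+2\gamma$. Hence
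\be
\nu(z)=\frac{\beta+2\sqrt{2\mu B}}{\beta+2\sqrt{2\mu z}},
\ee
which is monotonic in $\beta$. At $3050\mev$, with $\sigma=0.9298$, this gives $\kappa_D\le(1.022+3\times0.878)/(4\sigma)<0.99$ for every $\beta\le3\gev$.

The image of the $\Lambda_c(2595)$ in the $N(DK)$ configuration is at $E_{\rm im}=3033\mev$, next to the peak of Ref.~\cite{xbo}. The case $V_{NK}=0$ provides a direct test. The FCA then has a pole exactly at $E_{\rm im}$, while we have proved that there is no state below $3091\mev$, so the pole is spurious. Elastic unitarity does not remove it. With the kinematics of Eqs.~(11) and (12) of Ref.~\cite{ikeno} the image is at $3068\mev$, and for $t_2=0$ the unitarized amplitude is $\tilde t_1/(1-\tilde t_1G_{c1})$, with a loop $G_{c1}$ that is negative there. A pole term $\tilde t_1=R/(E-E_{\rm im})$ with $R>0$ then gives a pole at $E=E_{\rm im}+RG_{c1}$, further inside the excluded region.

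\section{Results for the $ND\bar D$ system}
\label{nddb}

The $\bar DN$ interaction of Ref.~\cite{xbo} has the same signs as the $KN$ one, so we again allow any $V_{N\bar D}\ge0$. For $D\bar D$ we take $\lambda_D^1\le0$ and $M_2\ge3700\mev$, that is $B\le34\mev$. This includes the pole at $3718\mev$ used in Ref.~\cite{xbo}. The derivation of Eq.~\eqref{parts} applies unchanged, with the last two rows of Table~\ref{tab2}. For cut offs between 600 and $1200\mev$ we have $F(Y)<-0.29$, and the bracket in Eq.~\eqref{parts} is below $-0.05$. Therefore \emph{the $ND\bar D$ system has no bound state}, and its spectrum begins at $4462\mev$.

At $E=4570\mev$ we have $\delta_1=67\mev$, and Eq.~\eqref{FQ} gives $F_Q=15.402-15.609<0$ for $\Lambda=1200\mev$. Hence \emph{there is no closed-channel state up to $4570\mev$}.

At $4400\mev$ we have $\delta_0=62\mev$ and $\delta_1=237\mev$, and the argument of Eq.~\eqref{cheb} applies to both loops. With the input of Ref.~\cite{xbo}, $B=16\mev$ and $\Lambda=850\mev$, we get
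\be
\kappa_D\le\frac{9.311+3\times4.880}{4\times0.837\times13.741}<0.521 .
\ee
The $D\bar D$ coupling would have to be at least 1.9 times larger to produce a state there. For the Hulth\'en potential with $B\le34\mev$ and $\beta\le3\gev$, Eq.~\eqref{local} with $\sigma=0.8327$ gives $\kappa_D\le(0.936+3\times0.787)/(4\sigma)<1$, which also excludes it. The image of the $\Lambda_c(2595)$ is now at $E_{\rm im}=4409\mev$, again next to the FCA peak.

In this system the state at $4400\mev$ can be excluded without the isospin gap. Put $M_1=M_0$, so that the $DN$ pair may bind as deeply in $I=1$ as in $I=0$. Allow also $D\bar D$ attraction in both isospins, with $B\le16\mev$, so that $\bar\lambda_D^0=\bar\lambda_D^1=1/G$. Then $\kappa_D=J_D^0/G$, which is controlled by Eq.~\eqref{FQ} with $\delta_1=\delta_0$. For $\delta_0=42\mev$ and $\Lambda=1200\mev$ we find $F_Q=17.268-17.462<0$. Thus any state has
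\be
E>4420\mev .
\label{nogap}
\ee

This last bound extends to the coupled $ND\bar D^*$--$ND^*\bar D$ system. We take $m_{D^*}=2009\mev$ and assume that $V_{N\bar D^{(*)}}\ge0$, that no $D^{(*)}N$ state is lighter than $M_0$, and that no two-meson state is lighter than $M_2=3872\mev$. The coupling in Eq.~\eqref{V} is now a matrix in the channels $c$, which include spin and isospin. The trial functions used for Eq.~\eqref{G}, one in each channel, give $\lambda\le{\rm diag}(1/G_c)$. Eq.~\eqref{CS} then yields Eq.~\eqref{main} with $\kappa_D=\max_c(J_c/G_c)$. In each channel $T_{m_j}/y^2<0.52$ and $1-m_j/M_0<0.281$, so $\sigma=0.837$ is still admissible. Furthermore $B=4\mev$, $\delta_0\ge42\mev$ at $E=4420\mev$, and $Y$ is smaller than for $D\bar D$. Hence $F_Q<0$ and Eq.~\eqref{nogap} holds again. The interactions that generate the $\Lambda_c(2595)$, $X(3872)$ and $Z_c(3900)$ therefore cannot by themselves produce the state at 4404--$4410\mev$ of Ref.~\cite{malabarba}. Some of the $\bar D^{(*)}N$ amplitudes of that work are attractive, and our bound does not cover that additional attraction.

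\section{Conclusions}

We have located the bottom of the spectrum of the $\bar KDN$, $NDK$ and $ND\bar D$ systems without approximating the three-body dynamics. For the interactions specified above it is the $X\Lambda_c(2595)$ threshold in each case. The bounds cannot be raised, because the continuum starts there. Table~\ref{tab3} collects the results. The $NDK$ and $ND\bar D$ bound states of the FCA are absent, and the $\bar KDN$ peak does not correspond to a closed-channel state. All three peaks lie within $20\mev$ of the image of a two-body pole.

\begin{table}[ht]
\caption{The FCA peaks of Ref.~\cite{xbo} and the present results, in MeV.}
\label{tab3}
\begin{ruledtabular}
\begin{tabular}{lcccc}
System & FCA peak & $E_{\rm im}$ & Bottom of the spectrum & No closed-channel state up to\\
\hline
$\bar KDN$ & 3150 & 3143 & 3091 & 3200\\
$NDK$ & 3050 & 3033 & 3091 & 3190\\
$ND\bar D$ & 4400 & 4409 & 4462 & 4570\\
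\end{tabular}
\end{ruledtabular}
\end{table}

These statements concern the Hamiltonian of Eq.~\eqref{H}, in which decay channels such as $\pi\Sigma_cX$ are not explicit. If they are represented by anti-Hermitian terms added to energy independent potentials, a normalizable state of complex energy $z$ has ${\rm Re}\,z=\langle H\rangle$. The mass bounds then apply to ${\rm Re}\,z$, provided the Hermitian parts satisfy our assumptions. We have not excluded virtual states or broad potential resonances in the open channel. Nor have we excluded binding by mechanisms absent from Ref.~\cite{xbo}, such as three-body forces or the pion exchange that couples $\bar D\Lambda_c(2595)$ to $\bar D^*\Sigma_c$ \cite{burns}. The $\bar KDN$ result relies on the energy dependence of Eq.~\eqref{WT}.

A state observed below the $K\Lambda_c(2595)$ or $\bar D\Lambda_c(2595)$ threshold would thus point to dynamics beyond these pair interactions. For other systems, Eq.~\eqref{image} shows at once whether an FCA peak is suspect, and Eq.~\eqref{main} tests it with a few one-dimensional integrals.

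\end{document}
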